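\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PL}{\mathbb{P}_{\mathcal{L}}}
\newcommand{\EL}{\mathbb{E}_{\mathcal{L}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of tightness for branching random walk\\ in time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching random walk with standard normal steps whose offspring number is constant within each generation and i.i.d.\ across generations. Kriechbaum showed that its maximum is tight around an explicit function of the environment. We give a short proof of this theorem, with the same centering and the same assumptions. All comparisons of barrier probabilities are deduced from one inequality for concave shifts of a Gaussian bridge, which is a direct consequence of the FKG inequality. No ballot theorem is used.
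\end{abstract}

\section{Introduction}

\subsection{Model and main result}
We are interested in the rightmost particle of the following branching random walk. The \emph{environment} $\cL=(\cL_k)_{k\in\N}$ is an i.i.d.\ sequence of integers, with law $\mathbb P$, such that
\[
\cL_1\ge 2\quad\text{a.s.},\qquad \Var[\log \cL_1]<\infty .
\]
Generation $0$ consists of one particle at the origin. Each particle of generation $k-1$ has $\cL_k$ children, and the displacements of children from their parents are independent $\mathcal N(0,1)$ variables. We write $|u|$ for the generation of a particle $u$ and $V(u)$ for its position, and set $M_n:=\max_{|u|=n}V(u)$. The \emph{quenched} law $\PL$ is the law given $\cL$. The \emph{annealed} law $P$ is its average over $\mathbb P$.

The centering is the one introduced in \cite{Kri}, where $\vartheta$ is called $\vartheta^\ast$.

\begin{definition}\label{def:centering}
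Set
\[
\vartheta:=\sqrt{2\mathbb E[\log\cL_1]},\qquad
K_n:=\sum_{k=1}^n\Big(\log\cL_k+\frac{\vartheta^2}{2}\Big),\qquad
W_n:=\frac{K_n}{\vartheta}-n\vartheta,
\]
and extend $W$ to $[0,\infty)$ by linear interpolation. Fix $\xi_0<0$, and let $B$ be a standard Brownian motion independent of $\cL$. Define
\begin{align*}
p_n&:=\PL\big[\,\xi_0+B_s-W_s\le 0\text{ for all }s\in[0,n],\ \ \xi_0+B_n-W_n\in[\xi_0-1,\xi_0]\,\big],\\
m_n&:=(K_n+\log p_n)/\vartheta .
\end{align*}
\end{definition}

Since $W$ is continuous and $W_0=0$, we have $p_n>0$, so $m_n$ is finite. Our purpose is to give a new proof of the following result, which is Theorem 1.2 of \cite{Kri}.

\begin{theorem}\label{thm:main}
The sequence $(M_n-m_n)_{n\in\N}$ is tight under $P$.
\end{theorem}

\begin{remark}
(a) Besides elementary facts about Gaussian variables and Brownian bridges, we use two classical results: the law of the iterated logarithm, and the FKG inequality for densities on $\R^m$ (Theorem \ref{thm:FKG}). In particular, no moment of $\log\cL_1$ beyond the second enters.

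(b) Some intermediate estimates of \cite{Kri} are sharper than ours. There, moving the starting point of a barrier event by $y$ costs a power of $y$, and $|\log p_n|$ is bounded by a multiple of $\log n$. We obtain $e^{\vartheta y/2}$ and $n^{1/5}$ instead, which is all that Theorem \ref{thm:main} requires.
\end{remark}

\subsection{Literature}
Mallein and Mi\l o\'s \cite{MM1} showed, for a more general model, that $(M_n-K_n/\vartheta)/\log n$ converges in probability. The limit is expressed through the persistence exponent of a random walk above a quenched random wall, which they constructed in \cite{MM2}. Fang \cite{Fang} proved tightness around the median for time-dependent branching random walks, under assumptions that are uniform in time. That result does not locate the median. For environments that vary in space, quenched tightness around the median is proved in \cite{CDO,CD} by a different method, based on zero-crossings for parabolic equations.

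The closest work is \cite{Kri}, which contains the only earlier proof of Theorem \ref{thm:main} that we know. We take from it the centering and the overall plan: a first moment bound with a barrier bent outwards, a second moment bound with a barrier bent inwards, and a cut of the tree at a fixed generation. In the homogeneous case this plan goes back to Bramson \cite{Bra}; see also \cite{Zei}. Most of the work in \cite{Kri} lies in comparing the resulting barrier probabilities with $p_n$ (Sections 8--12 there). The starting point is moved by an iterative scheme, the bend is removed by a Girsanov argument with path localization, $p_n$ is bounded below by a dyadic construction, and the random constants are controlled with the help of \cite{MM2}. Section \ref{sec:barrier} below replaces all of these steps. We also need no barrier estimate to compare $m_n$ with its time shift, because this comparison follows from the two bounds on the right tail.

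The ingredients of our key inequality, Lemma \ref{lem:shift}, are familiar. Positive association is applied to barrier events in \cite{Kri}, and \cite{MM2} uses the FKG inequality together with monotonicity of the conditioned process. Aurzada and Kramm \cite{AK} treat deterministic moving boundaries by combining the Cameron--Martin formula with Jensen's inequality and a comparison with the Bessel process. Ott and Velenik \cite{OV} combine FKG with a change of variables that flattens a concave floor. We have not seen Lemma \ref{lem:shift} stated elsewhere. Its advantage is that it requires no estimate on the conditioned path.

\subsection{Structure of the paper}
Section \ref{sec:prelim} introduces regular environments, barrier probabilities and the many-to-one formula. In Section \ref{sec:structure} we state the barrier estimate we need, Proposition \ref{prop:barrier}, and explain why it holds. Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof}. The proposition is proved in Section \ref{sec:barrier}.

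\subsection{Notation}
The ancestor of $u$ in generation $i$ is $u_i$, and $\mathcal F_k$ is the $\sigma$-algebra generated by the positions up to generation $k$. The horizon $n\ge2$ is usually suppressed. Barriers are functions on $\{0,\dots,n\}$, and we often use
\[
d_k:=\min\{k,n-k\},\qquad h_k:=d_k^{1/3}.
\]
The letters $c,C$ stand for positive finite constants that may differ between occurrences. They depend only on $\vartheta$, $\xi_0$ and the parameter $R$ of Definition \ref{def:regular}. The standard normal density and distribution function are $\varphi$ and $\Phi$.

\section{Preliminaries: Regular Environments and a Many-to-One Lemma}\label{sec:prelim}

The quenched estimates use only the following property of the environment.

\begin{definition}\label{def:regular}
Let $R\ge1$ and $n\ge2$. The environment is \emph{$(R,n)$-regular} if
\[
|W_n|\le R\sqrt n\qquad\text{and}\qquad \max\{|W_k|,|W_n-W_{n-k}|\}\le Rk^{5/9}\quad\text{for }1\le k\le n .
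\]
\end{definition}

\begin{lemma}\label{lem:regular}
For every $\varepsilon>0$ there is an $R$ such that $\mathbb P[\cL\text{ is $(R,n)$-regular}]\ge1-\varepsilon$ for all $n\ge2$.
\end{lemma}

\begin{proof}
The increments $\vartheta^{-1}\log\cL_k-\vartheta/2$ of $W$ are i.i.d.\ and centered, with finite variance. So $(W_n/\sqrt n)_n$ is tight by Chebyshev's inequality, and $\sup_{k\ge1}|W_k|/k^{5/9}$ is a.s.\ finite by the law of the iterated logarithm. Finally, $(W_n-W_{n-k})_{k\le n}$ has the same law as $(W_k)_{k\le n}$.
\end{proof}

Now fix $n$ and $\cL$. We measure positions downwards from a curve that ends at $m_n$. For $|u|=k\le n$ set
\[
D(u):=\frac1\vartheta\Big(K_k+\frac kn\log p_n\Big)-V(u),\qquad
Y_k:=W_k-B_k+\frac{k}{n\vartheta}\log p_n .
\]
Then $M_n-m_n=-\min_{|u|=n}D(u)$. For $0\le j<k\le n$, let $\gamma_{j,k}$ be the density of $Y_k-Y_j$ under $\PL$. It is a Gaussian density of variance $k-j$. The bridge of $Y$ over $[j,k]$ is
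\[
X^{j,k}_i:=Y_i-\frac{k-i}{k-j}\,Y_j-\frac{i-j}{k-j}\,Y_k,\qquad j\le i\le k .
\]
Under $\PL$ it is independent of $(Y_i)_{i\notin(j,k)}$. We abbreviate $X:=X^{0,n}$, so that
\begin{equation}\label{eq:X}
X_i=\overline W_i+\beta_i,\qquad\text{where}\quad \overline W_i:=W_i-\frac inW_n,\quad \beta_i:=\frac inB_n-B_i .
\end{equation}

\begin{definition}[Barrier probabilities]
For $f:\{0,\dots,n\}\to\R$, $0\le j<k\le n$ and $x,z\in\R$, set
\begin{align}
\psi^{x,z}_{j,k}(f)&:=\PL\Big[X^{j,k}_i+\frac{k-i}{k-j}\,x+\frac{i-j}{k-j}\,z+f_i\ge0\ \text{ for all } j<i<k\Big],\notag\\
\psi(f)&:=\psi^{0,0}_{0,n}(f)=\PL\big[X_i+f_i\ge0\ \text{ for all }0<i<n\big],\notag\\
\Gamma^f_{j,k}(x,z)&:=p_n^{-(k-j)/n}\,e^{\vartheta(z-x)}\,\gamma_{j,k}(z-x)\,\psi^{x,z}_{j,k}(f).\label{eq:Gamma}
\end{align}
\end{definition}

Thus $\psi^{x,z}_{j,k}(f)$ is the probability that $Y$, pinned to $x$ at time $j$ and to $z$ at time $k$, stays above $-f$ at the integer times strictly in between. It is positive, and nondecreasing in $x$, $z$ and $f$.

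\begin{lemma}[Many-to-one]\label{lem:mto}
Let $|v|=j<k\le n$, and let $I\subseteq\R$ be an interval. Given $\mathcal F_j$, the expected number of descendants $u$ of $v$ in generation $k$ with $D(u)\in I$ and $D(u_i)+f_i\ge0$ for all $j<i<k$ equals $\int_I\Gamma^f_{j,k}(D(v),z)\,\mathrm dz$.
\end{lemma}

\begin{proof}
There are $\cL_{j+1}\cdots\cL_k$ descendants. Along the line leading to any one of them, the increments of $D$ are independent with densities $\varphi(t-\mu_i)$, where $\vartheta\mu_i=\log\cL_i+\vartheta^2/2+n^{-1}\log p_n$. Expanding the square gives
\[
\cL_i\,\varphi(t-\mu_i)=p_n^{-1/n}e^{\vartheta t}\,\varphi(t-\mu_i+\vartheta),
\]
and $\varphi(t-\mu_i+\vartheta)$ is the density of $Y_i-Y_{i-1}$. Multiply these identities over $j<i\le k$ and integrate over the admissible increments.
\end{proof}

\section{Structure of the proof}\label{sec:structure}

Both moment computations rest on the following bounds for the mean particle density $\Gamma$.

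\begin{proposition}\label{prop:barrier}
Let $\cL$ be $(R,n)$-regular.
\begin{enumerate}
\item[(a)] For $z\in[0,1]$ we have $\Gamma^{-h}_{0,n}(0,z)\ge c$.
\item[(b)] For $0\le j<k\le n$, $y\ge0$ and $x,z\le y$ we have
\[
\Gamma^{y+h}_{j,k}(x,z)\le C\exp\Big(\vartheta(z-x)+\frac{\vartheta y}{2}+Cd_{k-j}^{1/5}\Big).
\]
\end{enumerate}
\end{proposition}

The error $Cd^{1/5}$ in (b) is harmless, because the bend $h$ grows faster:
\begin{equation}\label{eq:sum}
\sum_{k=0}^n e^{-\vartheta h_k/2+Cd_k^{1/5}}\le 2\sum_{i\ge0}e^{-\vartheta i^{1/3}/2+Ci^{1/5}}<\infty .
\end{equation}

Here is the idea behind the proposition. Let $\langle\cdot,\cdot\rangle$ be the discrete Dirichlet form. For concave functions $g,H$ vanishing at $0$ and $n$, and an arbitrary barrier $f$, the FKG inequality yields
\[
\frac{\psi(f+H)}{\psi(f)}\le\frac{e^{\langle g,H\rangle}}{\psi(f+g)} .
\]
We take $f=-h$ and let $g$ be a small multiple of $d^{3/5}$. Away from the endpoints, $g$ exceeds the fluctuations of both the environment and the Gaussian bridge, so $\psi(g-h)$ is bounded below. Hence relaxing the barrier by any concave $H$ gains at most a factor $Ce^{\langle g,H\rangle}$, and the exponent does not involve the environment.

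It remains to choose $H$. Reversing the bend contributes $O(1)$ to the exponent, since $\frac35+\frac13<1$. Moving the whole barrier by $y$ contributes a small multiple of $y$, since $g$ has small slope at the endpoints. Discarding $T$ steps at the ends contributes $O(T^{1/5})$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section we assume Proposition \ref{prop:barrier}.

\subsection{Upper Bound on the Right Tail}

\begin{theorem}\label{thm:upper}
There is a constant $C_1=C_1(R,\vartheta,\xi_0)$ such that for every $(R,n)$-regular $\cL$ and every $y\ge0$,
\[
\PL[M_n-m_n>y]\le C_1e^{-\vartheta y/2}.
\]
\end{theorem}

\begin{proof}
If $M_n-m_n>y$, some $u$ in generation $n$ has $D(u)<-y=-y-h_n$. Consider the first $k\ge1$ with $D(u_k)<-y-h_k$. A union bound over $k$ and $u_k$, Lemma \ref{lem:mto} and Proposition \ref{prop:barrier}(b) give
\[
\PL[M_n-m_n>y]\le\sum_{k=1}^n\int_{-\infty}^{-y-h_k}\Gamma^{y+h}_{0,k}(0,z)\,\mathrm dz
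\le Ce^{-\vartheta y/2}\sum_{k=1}^ne^{-\vartheta h_k+Cd_k^{1/5}} .
\]
The last sum is bounded by \eqref{eq:sum}.
\end{proof}

\subsection{Lower Bound on the Right Tail}

\begin{theorem}\label{thm:lower}
There is a constant $c_1=c_1(R,\vartheta,\xi_0)\in(0,1)$ such that for every $(R,n)$-regular $\cL$,
\[
\PL[M_n-m_n\ge-1]\ge c_1 .
\]
\end{theorem}

\begin{proof}
Let $Z$ count the particles $u$ of generation $n$ with $D(u)\in[0,1]$ and $D(u_i)\ge h_i$ for all $0<i<n$. If $Z\ge1$, then $M_n-m_n\ge-1$. By Lemma \ref{lem:mto} and Proposition \ref{prop:barrier}(a), $\EL[Z]\ge c$.

Let $Z_v$ be the number of counted particles $u$ with $u_{|v|}=v$. Suppose that $|v|=k<n$ and put $x:=D(v)$. Then $Z_v=0$ unless $x\ge h_k$. If $x\ge h_k$, we apply Lemma \ref{lem:mto}, relax the barrier from $-h$ to $x+1+h$, and use Proposition \ref{prop:barrier}(b) with $y=x+1$. Since $d_{n-k}=d_k$, this gives
\[
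\EL[Z_v\mid\mathcal F_k]\le\int_0^1\Gamma^{x+1+h}_{k,n}(x,z)\,\mathrm dz\le Ce^{-\vartheta x/2+Cd_k^{1/5}}\le Ce^{-\vartheta h_k/2+Cd_k^{1/5}}=:\alpha_k .
\]
Sorting pairs of counted particles by their last common ancestor, we have
\[
Z^2=Z+\sum_{k=0}^{n-1}\sum_{|v|=k}\ \sum_{w\ne w'}Z_wZ_{w'},
\]
where $w,w'$ range over the children of $v$. Given $\mathcal F_k$, the variables $Z_w$ are independent, and their sum is $Z_v$. So the innermost sum has conditional mean at most $\EL[Z_v\mid\mathcal F_k]^2\le\alpha_k\EL[Z_v\mid\mathcal F_k]$. As $\sum_{|v|=k}Z_v=Z$, we get from \eqref{eq:sum} that
\[
\EL[Z^2]\le\Big(1+\sum_{k=0}^{n-1}\alpha_k\Big)\EL[Z]\le C\,\EL[Z].
\]
By the Cauchy--Schwarz inequality, $\PL[Z\ge1]\ge\EL[Z]^2/\EL[Z^2]\ge c$.
\end{proof}

\subsection{Bound on the Left Tail -- Cutting the Tree}

\begin{theorem}\label{thm:left}
For every $\varepsilon>0$ there are $l\in\N$ and $y_\varepsilon>0$ such that $P[M_n-m_n<-y_\varepsilon]\le5\varepsilon$ for all $n\ge l+2$.
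\end{theorem}

\begin{proof}
Take $R$ from Lemma \ref{lem:regular}, and the corresponding $C_1$ and $c_1$. Choose $l,N\in\N$ and $b,y>0$, in this order, such that
\begin{gather*}
(1-c_1)^{2^l}\le\varepsilon,\qquad \mathbb P[\cL_1\cdots\cL_l>N]\le\varepsilon,\\
2N\Phi(-b/\sqrt l)\le\min\{\varepsilon,c_1/2\},\qquad NC_1e^{-\vartheta y/2}<c_1/2 .
\end{gather*}
None of these choices depends on $n$. Let $n\ge l+2$, put $\cL':=(\cL_{l+k})_{k\in\N}$, and let $m'$ be the centering $m_{n-l}$ computed from $\cL'$. The sequences $\cL'$ and $\cL$ have the same law. So with $\mathbb P$-probability at least $1-3\varepsilon$, the environment $\cL$ is $(R,n)$-regular, $\cL'$ is $(R,n-l)$-regular, and generation $l$ has at most $N$ particles. Fix such an environment.

We can write
\[
M_n=\max_{|v|=l}\big(V(v)+M^v\big),
\]
where under $\PL$ the $M^v$ are independent copies of $M_{n-l}$ in the environment $\cL'$. Each $V(v)$ is $\mathcal N(0,l)$, so $\PL[\max_{|v|=l}|V(v)|>b]\le\min\{\varepsilon,c_1/2\}$.

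We first compare $m_n$ with $m'$. By Theorem \ref{thm:upper} for $\cL'$ and Theorem \ref{thm:lower} for $\cL$,
\[
\PL[M_n>m'+b+y]\le c_1/2+NC_1e^{-\vartheta y/2}<c_1\le\PL[M_n\ge m_n-1].
\]
This forces $m_n-1\le m'+b+y$.

Next, generation $l$ has at least $2^l$ particles, so Theorem \ref{thm:lower} for $\cL'$ gives
\[
\PL[M_n<m'-1-b]\le\varepsilon+(1-c_1)^{2^l}\le2\varepsilon .
\]
With $y_\varepsilon:=2+2b+y$ we have $m_n-y_\varepsilon\le m'-1-b$, and therefore $\PL[M_n-m_n<-y_\varepsilon]\le2\varepsilon$. Averaging over the environment proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} from Theorems \ref{thm:upper} and \ref{thm:left}}
Let $\varepsilon>0$, and take $R$, $l$ and $y_\varepsilon$ as above. For $n\ge l+2$ and $y\ge y_\varepsilon$, Lemma \ref{lem:regular} and Theorems \ref{thm:upper} and \ref{thm:left} give
\[
P[|M_n-m_n|>y]\le\varepsilon+C_1e^{-\vartheta y/2}+5\varepsilon .
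\]
For each of the finitely many remaining $n$, the variable $M_n-m_n$ is a.s.\ finite. Hence $\sup_nP[|M_n-m_n|>y]\le7\varepsilon$ for large $y$.\qed

\section{Barrier Computations -- Proof of Proposition \ref{prop:barrier}}\label{sec:barrier}

\subsection{An Inequality for Concave Shifts}

We use the FKG inequality \cite{FKG} in its version for densities, for which see Karlin and Rinott \cite{KR}. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

\begin{theorem}[FKG inequality]\label{thm:FKG}
Let $\rho$ be a probability density on $\R^m$ such that
\begin{equation}\label{eq:MTP}
\rho(x\vee x')\,\rho(x\wedge x')\ge\rho(x)\,\rho(x')\qquad\text{for all }x,x'\in\R^m .
\end{equation}
If $F_1,F_2:\R^m\to[0,\infty)$ are measurable and coordinatewise nondecreasing, then $\int F_1F_2\,\rho\ge\int F_1\rho\cdot\int F_2\rho$.
\end{theorem}

Identify $\R^{n-1}$ with the functions on $\{0,\dots,n\}$ that vanish at $0$ and $n$, and let $\mathcal C$ be the cone of concave functions among them. For $x,x'\in\R^{n-1}$ put
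\begin{equation}\label{eq:form}
\langle x,x'\rangle:=\sum_{i=1}^n(x_i-x_{i-1})(x'_i-x'_{i-1})=\sum_{i=1}^{n-1}(2x_i-x_{i-1}-x_{i+1})\,x'_i .
\end{equation}
The Gaussian bridge $\beta$ in \eqref{eq:X} has density proportional to $e^{-\langle x,x\rangle/2}$. This is a product of functions of one coordinate and of the factors $e^{x_{i-1}x_i}$. Each factor satisfies \eqref{eq:MTP}, hence so does the product. Conditioning on an event $\{\beta_i\ge a_i\text{ for all }0<i<n\}$ only multiplies the density by further functions of one coordinate. So Theorem \ref{thm:FKG} applies both to the law of $\beta$ and to these conditioned laws.

\begin{lemma}\label{lem:shift}
For every environment, every $f:\{0,\dots,n\}\to\R$ and all $G,H\in\mathcal C$,
\[
\psi(f+G)\,\psi(f+H)\le e^{\langle G,H\rangle}\,\psi(f)\,\psi(f+G+H).
\]
\end{lemma}

\begin{proof}
Let $A:=\{\beta_i\ge-\overline W_i-f_i\text{ for all }0<i<n\}$, so that $\PL[A]=\psi(f)>0$. The law of $\beta+H$ has density $e^{\langle H,x\rangle-\langle H,H\rangle/2}$ with respect to the law of $\beta$. Therefore
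\begin{equation}\label{eq:CM}
\EL\big[e^{\langle H,\beta\rangle}\mid A\big]=e^{\langle H,H\rangle/2}\,\frac{\psi(f+H)}{\psi(f)},
\end{equation}
and the same holds with $G$ or $G+H$ in place of $H$. By concavity and the second expression in \eqref{eq:form}, both $\langle G,x\rangle$ and $\langle H,x\rangle$ are nondecreasing in $x$. Theorem \ref{thm:FKG} gives
\[
\EL\big[e^{\langle G,\beta\rangle}\mid A\big]\;\EL\big[e^{\langle H,\beta\rangle}\mid A\big]\le\EL\big[e^{\langle G+H,\beta\rangle}\mid A\big].
\]
Substituting \eqref{eq:CM} for the three expectations yields the claim.
\end{proof}

From now on $\cL$ is $(R,n)$-regular. Set
\[
\delta:=\vartheta/8,\qquad g:=\delta\, d^{3/5}\in\mathcal C,\qquad q:=\psi(-h).
\]

\begin{lemma}\label{lem:key}
We have $\psi(g-h)\ge c$. Consequently,
\begin{equation}\label{eq:key}
\psi(H-h)\le Ce^{\langle g,H\rangle}q\qquad\text{for all }H\in\mathcal C .
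\end{equation}
\end{lemma}

\begin{proof}
Let $0<k<n$. Since $\overline W_k=W_k-\frac knW_n=\frac{n-k}nW_n-(W_n-W_k)$, regularity gives
\[
|\overline W_k|\le Rd_k^{5/9}+Rd_k/\sqrt n\le2Rd_k^{5/9}.
\]
The variance $\sigma_k^2=k(n-k)/n$ of $\beta_k$ lies in $[d_k/2,d_k]$. Applying Theorem \ref{thm:FKG} repeatedly to the increasing events $\{X_k+g_k-h_k\ge0\}$, we get
\[
\psi(g-h)\ge\prod_{k=1}^{n-1}\Phi\Big(\frac{g_k-h_k+\overline W_k}{\sigma_k}\Big)\ge\prod_{i\ge1}\Phi\big(\delta i^{1/10}-\sqrt2\,(2R+1)\,i^{1/18}\big)^2 .
\]
All factors of the infinite product are positive, and by the Gaussian tail bound their distances from $1$ are summable. So the product is a positive constant. For \eqref{eq:key}, apply Lemma \ref{lem:shift} with $f=-h$ and $G=g$, and bound $\psi(f+G+H)$ by $1$.
\end{proof}

We will apply \eqref{eq:key} to nonnegative combinations of three elements of $\mathcal C$, namely
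\[
\iota:=\min\{d,1\},\qquad h,\qquad g^{(T)}:=\delta\min\{d,T\}^{3/5}\quad(T=0,1,2,\dots).
\]
Note that $g^{(n)}=g$. Since $i^r-(i-1)^r\le i^{r-1}$ for $i\ge1$ and $0<r\le1$, the first expression in \eqref{eq:form} gives
\begin{equation}\label{eq:costs}
\langle g,\iota\rangle=2\delta=\frac\vartheta4,\qquad
\langle g,h\rangle\le2\delta\sum_{i\ge1}i^{-16/15}\le C,\qquad
\langle g,g^{(T)}\rangle\le2\delta^2\sum_{i=1}^Ti^{-4/5}\le CT^{1/5}.
\end{equation}

\subsection{Comparison with $p_n$}

\begin{lemma}\label{lem:pn}
We have $c\,q/\sqrt n\le p_n\le C\,q/\sqrt n$ and $p_n\ge e^{-Cn^{1/5}}$.
\end{lemma}

\begin{proof}
Put $a:=-\xi_0>0$ and $U_s:=W_s-B_s$. Then
\begin{equation}\label{eq:pn}
p_n=\PL\big[U_s\ge-a\text{ for all }s\in[0,n],\ U_n\in[0,1]\big].
\end{equation}
At integer times $U_k=X_k+\frac knU_n$, where $U_n\sim\mathcal N(W_n,n)$ is independent of $X$. Since $|W_n|\le R\sqrt n$, the probability that $U_n\in[0,1]$ lies between $c/\sqrt n$ and $1/\sqrt n$.

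On the event in \eqref{eq:pn} we have $X_k\ge-a-1$ for all $k$. Hence $p_n\le\psi((a+1)\iota)/\sqrt n$. By \eqref{eq:key} with $H=(a+1)\iota+h$ and \eqref{eq:costs}, this is at most $Cq/\sqrt n$.

Conversely, the event $\{X_k\ge h_k\text{ for all }0<k<n,\ U_n\in[0,1]\}$ has probability at least $cq/\sqrt n$. It is determined by $U_0,\dots,U_n$, and on it $U_k\ge h_k$ for $0\le k\le n$. Given $U_0,\dots,U_n$, the restrictions of $U$ to the intervals $[k-1,k]$ are independent Brownian bridges, because $W$ is linear on these intervals. By the reflection principle, on our event they all stay above $-a$ with conditional probability
\[
\prod_{k=1}^n\big(1-e^{-2(a+U_{k-1})(a+U_k)}\big)\ge\prod_{i\ge0}\big(1-e^{-2a(a+i^{1/3})}\big)^2>0 .
\]
Thus $p_n\ge cq/\sqrt n$.

Finally, Lemma \ref{lem:key} with $H=g$ and \eqref{eq:costs} give $c\le\psi(g-h)\le Ce^{Cn^{1/5}}q$. Together with $p_n\ge cq/\sqrt n$, this proves the last claim.
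\end{proof}

\subsection{Moving the Endpoints}

The next lemma moves both endpoints of the barrier event, in space and in time.

\begin{lemma}\label{lem:ends}
Let $0\le j<k\le n$ and $T:=n-(k-j)$. For $y\ge0$ and $x,z\le y$,
\[
\psi^{x,z}_{j,k}(y+h)\le Ce^{\vartheta y/2+CT^{1/5}}q .
\]
\end{lemma}

\begin{proof}
Put $G:=g^{(T)}$, and consider the events
\[
A_1:=\{X_i+G_i\ge0\text{ for all }i\notin(j,k)\},\qquad
A_2:=\{X^{j,k}_i+2y+h_i\ge0\text{ for all }i\in(j,k)\},
\]
where $i$ ranges over $\{0,\dots,n\}$. They are independent, because $A_1$ is determined by $(Y_i)_{i\notin(j,k)}$. For $i\notin(j,k)$ we have $d_i\le T$, and so $G_i=g_i$. Hence $\PL[A_1]\ge\psi(g-h)\ge c$ by Lemma \ref{lem:key}. Since $x,z\le y$, we also have $\PL[A_2]\ge\psi^{x,z}_{j,k}(y+h)$.

The processes $X$ and $Y$ differ by a linear function, so $X^{j,k}$ is also the bridge of $X$ over $[j,k]$. As $G$ is concave, on $A_1$ we get, for $j<i<k$,
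\[
X_i+G_i\ge X^{j,k}_i+\frac{k-i}{k-j}(X_j+G_j)+\frac{i-j}{k-j}(X_k+G_k)\ge X^{j,k}_i .
\]
So on $A_1\cap A_2$ we have $X_i+G_i+2y+h_i\ge0$ for all $0<i<n$. It follows that
\[
c\,\psi^{x,z}_{j,k}(y+h)\le\PL[A_1\cap A_2]\le\psi(G+2y\iota+h).
\]
Now apply \eqref{eq:key} with $H=G+2y\iota+2h$. By \eqref{eq:costs}, $\langle g,H\rangle\le CT^{1/5}+\vartheta y/2+C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:barrier}}
Recall the formula \eqref{eq:Gamma} for $\Gamma$.

(a) Let $z\in[0,1]$. The mean $W_n+\vartheta^{-1}\log p_n$ of $Y_n$ is at most $C\sqrt n$ in absolute value, by regularity and Lemma \ref{lem:pn}. Hence $\gamma_{0,n}(z)\ge c/\sqrt n$. By monotonicity, $\psi^{0,z}_{0,n}(-h)\ge q$. Using Lemma \ref{lem:pn} again,
\[
\Gamma^{-h}_{0,n}(0,z)\ge\frac{cq}{p_n\sqrt n}\ge c .
\]

(b) Put $t:=k-j$. If $t\le n/2$, then $d_t=t$. We bound $\gamma_{j,k}$ and $\psi^{x,z}_{j,k}$ by $1$, and Lemma \ref{lem:pn} gives
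\[
p_n^{-t/n}\le e^{Ctn^{-4/5}}\le e^{Ct^{1/5}},
\]
which proves the claim in this case. If $t>n/2$, then $d_t=n-t$ and $\gamma_{j,k}\le1/\sqrt n$. Lemma \ref{lem:pn} gives
\[
p_n^{-t/n}\,\gamma_{j,k}(z-x)\le\frac1{p_n\sqrt n}\le\frac Cq .
\]
Multiplying this by the bound of Lemma \ref{lem:ends}, in which $T=d_t$, completes the proof.\qed

\end{document}
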